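\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Run}{\mathrm{Run}}
\newcommand{\ov}{\mathrm{ov}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{property}{Property}
\newtheorem{definition}{Definition}

\title{A Short Counting Proof that DecreaseKeys are Expensive\\ in External Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whether DecreaseKey must slow down an external memory priority queue was open for two decades. Eenberg, Larsen and Yu settled the question by showing that $N$ operations require $\Omega((N/B)\lg_{\lg N}B)$ I/Os when $N\ge M^{4+\eps}$, for block size $B$ and main memory size $M$. Their proof introduces a two-phase communication game and analyses it through a chain of information complexity reductions. We give a short proof by elementary counting. Convexity and union bounds show that no single cheap pattern of disk accesses can serve many inputs, and there are too few cheap patterns to serve them all. Like the original, the proof applies to Las Vegas data structures in the cell probe model. It needs only $N\ge M^{1+\eps}$.
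\end{abstract}

\section{Introduction}
A priority queue stores a set of keys, each with a priority, under the following operations:
\begin{itemize}
\item \textbf{Insert}$(x,p)$: Store the currently absent key $x$ with priority $p$.
\item \textbf{ExtractMin}: Report a key of smallest priority, together with that priority, and remove it. Ties may be broken arbitrarily.
\item \textbf{DecreaseKey}$(x,p)$: If the stored key $x$ has priority above $p$, lower it to $p$. The caller does not supply the old priority.
\end{itemize}

\paragraph{External Memory Data Structures.}
In the model of Aggarwal and Vitter~\cite{AV}, a data structure has $M$ words of main memory and a disk divided into blocks of $B\le M$ words. It pays one I/O for each block it reads or writes, and nothing for computation.

\paragraph{Priority Queues in External Memory.}
Insert and ExtractMin alone can be supported in $O((1/B)\lg_{M/B}N)$ amortized I/Os~\cite{FJKT}. With DecreaseKey, the best bound was for a long time the $O((1/B)\lg N)$ of Kumar and Schwabe~\cite{KS}. Eenberg, Larsen and Yu~\cite{ELY} showed that some loss is unavoidable, by proving the following theorem for $N\ge M^{4+\eps}$.

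\begin{theorem}\label{thm:main}
Let $\eps>0$ be a constant and let $N\ge M^{1+\eps}$. Suppose that a Las Vegas external memory priority queue, comparison-based or not, has expected amortized costs of $t_I$, $t_E$ and $t_D$ I/Os for Insert, ExtractMin and DecreaseKey on sequences of at most $N$ operations. Then
\[
\max\{t_I,t_E,t_D\}=\Omega\big((1/B)\lg_{\lg N}B\big).
\]
\end{theorem}

The proof in~\cite{ELY} turns a priority queue into a two-phase protocol for set intersection. It then rules out that protocol in five steps: a change of input distribution, a direct sum argument for information cost, elimination of the first phase, a passage from nearly uniform to uniform inputs, and an information lower bound for equality. A further transformation removes operations on absent keys, and this is what raises the exponent from $1+\eps$ to $4+\eps$.

We replace all five steps by one counting argument (Lemma~\ref{lem:count}) that uses no information theory. Our hard sequence is legal from the start, so the final transformation is not needed either. The proof is self-contained.

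\paragraph{Related Work.}
We know of no earlier proof of the lower bound besides that of~\cite{ELY}, and we keep several of its ideas. Our hard distribution is a streamlined version of theirs: a tree of polylogarithmic degree with priorities given by height, repeated over a universe that is inserted in advance. The ideas of playing a node against a single child, and of exploiting that an address is $B$ times shorter than a block, are also theirs. Charging probes to lowest common ancestors is the information transfer method of P\u{a}tra\c{s}cu and Demaine~\cite{PD}.

The remaining tools are classical. Splitting inputs by access pattern is familiar from branching program lower bounds~\cite{BRS}. Taking the union of all sets consistent with a memory state goes back to Carter et al.~\cite{CFGMW}. Counting stars by convexity is the argument of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}. Our contribution is to show that such a count can stand in for the two-phase communication lower bound.

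On the upper bound side, Jiang and Larsen~\cite{JL} achieve $O((1/B)\lg_{\lg N}(N/B))$ expected amortized I/Os for keys in $\{1,\dots,N\}$ when $M>B\lg^{0.01}N$. In that setting, Theorem~\ref{thm:main} is tight for $B=N^{\Omega(1)}$. Iacono, Jacob and Tsakalidis~\cite{IJT} obtain faster Inserts and DecreaseKeys in exchange for slower ExtractMins.

\section{Separated Pairs}\label{sec:sep}
As in~\cite{ELY}, we work in the cell probe model with word size $w=\Theta(\lg N)$. The main memory has $Mw$ bits. The disk consists of \emph{cells} of $Bw$ bits with $w$-bit addresses, and a \emph{probe} (an I/O) reads a cell and may overwrite it. Only the main memory and the disk persist between operations. A Las Vegas data structure may also read a random string for free, and it always answers correctly.\footnote{This covers fresh coin tosses in each operation: index into the string by an operation counter. The $O(1)$ extra words of main memory are absorbed by decreasing $\eps$.}

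We will see that once the probed addresses are fixed, a priority queue behaves like the following two-message scheme. The owner of a list of keys $Y$ sends a message $f$. The owner of a list $X$ replies with a message $g$. Together the messages name a set that contains $X$ and, with a few exceptions, avoids $Y$.

We write $[U]=\{1,\dots,U\}$. Inside set expressions, a list stands for the set of its entries.

\begin{definition}
Let $Z\subseteq[U]$. A set of pairs $H\subseteq[U]^k\times[U]^\ell$ is \emph{$(K,Z)$-separated} if there are functions $F$ and $G$, each taking at most $K$ values, and sets $S(f,g)\subseteq[U]$, such that for every $(X,Y)\in H$,
\[
X\subseteq S(f,g)\quad\text{and}\quad Y\cap S(f,g)\subseteq X\cup Z,
\qquad\text{where } f=F(Y),\ g=G(X,f).
\]
\end{definition}

\begin{lemma}\label{lem:count}
Let $r\ge4$ be an integer, and suppose that $k\ge4r$, $\ell\ge32k\lg r$ and $|Z|+rk\le U/32$. Then an $(r^{k/2},Z)$-separated set contains at most a $2^{-k/(2r)}$ fraction of $[U]^k\times[U]^\ell$.
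\end{lemma}

The proof is in Section~\ref{sec:proof}. The idea is that a set with a short name must cover an $\Omega(1/r)$ fraction of the universe in order to contain a random $X$. We therefore try $r$ independent lists $X$ against the same $Y$. Their $r$ sets together cover a constant fraction of the universe, yet they all arise from a single message $f$. That message is too short to steer so large a set away from $Y$.

\section{Separated Pairs to Priority Queues}
We construct a random sequence of at most $N$ operations that forces $\Omega((N/B)\lg_{\lg N}B)$ probes in expectation, which implies Theorem~\ref{thm:main}. We may assume that $\eps\le1$ and that $N$ is sufficiently large. We also assume $B\ge\lg^8N$. For smaller $B$ the claim is just $\Omega(N/B)$, which Appendix~\ref{sec:small} proves. Set
\[
U=\lfloor N/2\rfloor,\qquad r=\lfloor B^{\eps/2}\rfloor,\qquad
\lambda=32\lceil\lg N\rceil,\qquad k_i=Mw\lambda^{2i},
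\]
and let $h$ be the largest integer with $64rk_h\le U$. Note that $16\le r\le\sqrt B$. Since $rk_0\le M^{1+\eps/2}w\le N^{1-\eps/4}w$, we have $h=\Theta(\lg N/\lg\lg N)$, and in particular $h\le\lambda$.

\paragraph{Hard Distribution.}
Take a forest of $\lfloor U/(8k_h)\rfloor$ complete $\lambda^2$-ary trees of height $h$. Give each node $v$ a list $L_v$ of keys, with all entries drawn independently and uniformly from $[U]$. The list has length $k_0$ at a leaf and length $\lambda k_{i-1}$ at a node of height $i\ge1$. Thus the leaf lists in a subtree of height $i$ have total length $k_i$.

First insert all keys of $[U]$ with priority $2h+2$. Then call $\Run$ on each root in turn. For a node $v$ of height $i$, the procedure $\Run(v)$ does the following:
\begin{enumerate}
\item Call DecreaseKey$(y,2i)$ for each distinct key $y$ in $L_v$.
\item Call $\Run$ on the children of $v$, if any, from left to right.
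\item Insert the sentinel key $0$ with priority $2i+1$, and call ExtractMin until the sentinel comes out. Re-insert the other extracted keys with priority $2h+2$, in increasing order of key.
\end{enumerate}

\begin{property}\label{prop:out}
All these operations are legal. Apart from the sentinel, Step~3 of $\Run(v)$ extracts exactly those keys of $L_v$ that are not listed at any proper descendant of $v$.
\end{property}
\begin{proof}
Suppose that $\Run(v)$ starts with key set $[U]$ and all priorities at least $2i+2$. We show by induction on $i$ that the property holds, and that the net effect of the call is to give priority $2h+2$ to all keys listed in the subtree of $v$.

After Step~1 all priorities are at least $2i$, so the induction hypothesis applies to each child in turn. After Step~2, the keys with priority below $2i+1$ are therefore the keys of $L_v$ not listed further down. Step~3 extracts and resets exactly these, which completes the induction. The supposition holds at each root, where all priorities are $2h+2$.
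\end{proof}

In particular, the operation sequence depends only on the lists, and not on how ties are broken. Each internal level of a tree has total list length $k_h/\lambda$, so the lists of one tree have total length at most $2k_h$. A node whose list has length $s$ issues at most $3s+2\le4s$ operations. Including the initial Inserts, there are thus at most $2U\le N$ operations. Let $n$ be the total length of all leaf lists in the forest, and note that $n\ge U/16$.

\paragraph{Fixing the Random String.}
Let $T$ be the total number of probes. By averaging, we can fix the random string without increasing $\E[T]$. From now on the priority queue is deterministic.

\subsection{Fixing the Probed Addresses}
Consider a node $c$ of height $i<h$ with parent $v$, and write $k=k_i$. Divide $\Run(v)$ into three \emph{stages}: before, during and after $\Run(c)$. Let $P_j$ be the set of cells probed in stage $j$. We call $(P_1,P_2,P_3)$ the \emph{footprint} of $c$, and define its \emph{overlap} as
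\[
\ov(c)=|P_1\cap P_2|+|P_2\cap P_3|.
\]

\begin{lemma}\label{lem:foot}
Any fixed triple $(P_1,P_2,P_3)$ with overlap at most $k\lg r/(4Bw)$ is the footprint of $c$ with probability at most $2^{-k/(2r)}$.
\end{lemma}
\begin{proof}
Let $X\in[U]^k$ be the concatenation of the leaf lists in the subtree of $c$, and let $Y=L_v\in[U]^{\lambda k}$. Condition on all other lists. This fixes the state of the machine at the start of $\Run(v)$. Let $Z$ be the set of keys in the fixed lists below $v$.

View each stage as one deterministic program, made up of the relevant steps of $\Run$ together with the priority queue. Besides the main memory and the cells it probes, stage~1 reads only $Y$, stage~2 reads only $X$, and stage~3 reads neither. By Property~\ref{prop:out}, stage~3 ends by extracting and re-inserting the set $Y\setminus(X\cup Z)$.

Let $H$ be the set of pairs $(X,Y)$ that produce the given footprint. We have $k\ge Mw\ge4r$, $\lambda k\ge32k\lg r$ and $|Z|+rk\le r(|Z|+k)\le2rk_h\le U/32$. By Lemma~\ref{lem:count}, it suffices to show that $H$ is $(r^{k/2},Z)$-separated.

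\medskip\noindent\emph{The first message.}
Let $F(Y)$ be the contents of the main memory and of the cells $P_1\cap P_2$ after stage~1. We claim:
\begin{quote}
$(*)$ If $(X,Y),(X',Y')\in H$ and $F(Y)=F(Y')$, then stage~2 runs identically on $(X',Y)$ and $(X',Y')$.
\end{quote}
Indeed, in both executions stage~1 touches only $P_1$, and it leaves the same contents in main memory and in $P_1\cap P_2$. So both enter stage~2 with the same main memory and the same contents in all of $P_2$. Stage~2 on $(X',Y')$ probes only $P_2$, so the other execution follows it probe by probe.

\medskip\noindent\emph{The second message.}
For $(X,Y)\in H$, let $G(X,F(Y))$ be the contents of the main memory and of the cells $P_2\cap P_3$ after stage~2. This is well defined, by $(*)$ with $X'=X$. On all other arguments, let $G$ be the all-zero string of the same length. Each of the two messages has a fixed length of at most
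\[
Mw+(k/4)\lg r\le(k/2)\lg r
\]
bits, since $Mw\le k$ and $r\ge16$. So $F$ and $G$ take at most $r^{k/2}$ values each.

\medskip\noindent\emph{The sets.}
Let $S(f,g)$ be the union of the lists $X'$ over all pairs $(X',Y')\in H$ with messages $f,g$. Take $(X,Y)\in H$ with these messages. Clearly $X\subseteq S(f,g)$. It remains to show that $Y\cap X'\subseteq X\cup Z$ for each $(X',Y')$ in the union.

Compare the executions on $(X,Y)$ and $(X',Y)$. They have the same stage~1. By $(*)$, both touch only $P_2$ in stage~2, and both leave $g$ in the main memory and in $P_2\cap P_3$. So both enter stage~3 with the same main memory and the same contents in all of $P_3$, and stage~3 runs identically. The priority queue is correct on both inputs, hence
\[
Y\setminus(X'\cup Z)=Y\setminus(X\cup Z).
\]
This gives $Y\cap X'\subseteq X\cup Z$.
\end{proof}

\subsection{Deriving the Lower Bound}
\paragraph{Counting Footprints.}
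Let $t(v)$ be the number of probes made during $\Run(v)$, and let $s=k/(24rw)$. Executions with $t(v)\le s$ can produce at most $(2^w+1)^{3s}\le2^{6ws}=2^{k/(4r)}$ different footprints. By Lemma~\ref{lem:foot} and a union bound,
\[
\Pr\left[\ov(c)\le\frac{k\lg r}{4Bw}\ \text{ and }\ t(v)\le\frac{k}{24rw}\right]
\le2^{k/(4r)}\cdot2^{-k/(2r)}\le\frac12 .
\]
Consequently,
\begin{equation}\label{eq:node}
\frac{4Bw}{\lg r}\,\E[\ov(c)]+24rw\,\E[t(v)]\ \ge\ \frac k2 .
\end{equation}

\paragraph{Summing over the Nodes.}
We add up~\eqref{eq:node} over all non-root nodes $c$. On each of the $h$ levels, the values of $k$ sum to $n$. Every probe occurs within the runs of at most $h$ internal nodes, each with $\lambda^2$ children, so the terms $t(v)$ sum to at most $\lambda^2hT$.

The overlaps sum to at most $2T$. To see this, call two consecutive probes to the same cell a \emph{link}. There are at most $T$ links. Each cell of $P_1\cap P_2$ gives a link from stage~1 to stage~2, and each cell of $P_2\cap P_3$ gives a link from stage~2 to stage~3. Such a link has both ends in $\Run(v)$ and exactly one end in $\Run(c)$. So $v$ is the lowest node whose run contains both ends, and $c$ is a child of $v$ whose run contains an end. Each link is therefore counted at most twice.

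Altogether,
\[
\left(\frac{8Bw}{\lg r}+24rw\lambda^2h\right)\E[T]\ \ge\ \frac{hn}{2}.
\]
Since $r\lambda^2h\lg r=O(\sqrt B\lg^4N)=O(B)$, the bracket is $O(Bw/\lg r)$. Using $n=\Omega(N)$, $h/w=\Omega(1/\lg\lg N)$ and $\lg r=\Omega(\lg B)$, we obtain
\[
\E[T]=\Omega\left(\frac{nh\lg r}{Bw}\right)=\Omega\left(\frac NB\cdot\frac{\lg B}{\lg\lg N}\right).
\]
This proves Theorem~\ref{thm:main}, given Lemma~\ref{lem:count}.

\section{Proof of the Counting Lemma}\label{sec:proof}
We use one elementary estimate. If $R\subseteq[U]$ is a fixed set of size at most $\theta U$, where $\theta\le1$, and $X$ is uniform in $[U]^k$, then a union bound over sets of positions gives
\begin{equation}\label{eq:half}
\Pr[\text{at least half the entries of $X$ lie in $R$}]\le2^k\theta^{k/2}=(4\theta)^{k/2}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Let $H$ be $(r^{k/2},Z)$-separated and contain a $p$ fraction of all pairs. Draw $Y\in[U]^\ell$ and $X_1,\dots,X_r\in[U]^k$ uniformly and independently. Let $\mathcal E$ be the event that $(X_i,Y)\in H$ for every $i$. If $d(Y)$ is the fraction of lists $X$ with $(X,Y)\in H$, then by convexity,
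\[
\Pr[\mathcal E]=\E[d(Y)^r]\ge p^r .
\]

We now bound $\Pr[\mathcal E]$ from above. For each value $f$ of $F$, put
\[
S_i^f=S(f,G(X_i,f))\qquad\text{and}\qquad D^f=S_1^f\cup\dots\cup S_r^f .
\]
We split $\mathcal E$ into two parts, according to the size of $D^{F(Y)}$.

\medskip\noindent\emph{Large union: $|D^{F(Y)}|>U/16$.}
Fix $X_1,\dots,X_r$, which fixes every $D^f$. In this part of $\mathcal E$, there is an $f$ with $|D^f|>U/16$ such that $Y$ avoids
\[
D^f\setminus(Z\cup X_1\cup\dots\cup X_r).
\]
This set has at least $U/16-|Z|-rk\ge U/32$ elements. By a union bound over $f$, the probability is at most
\[
r^{k/2}(1-1/32)^{\ell}\le r^{k/2}\cdot r^{-k}\le2^{-k}.
\]

\medskip\noindent\emph{Small union: $|D^{F(Y)}|\le U/16$.}
Fix $Y$ instead, which fixes $f=F(Y)$. Let $C_i=\bigcup_{j\ne i}S_j^f$. The $r$ sets $S_i^f\setminus C_i$ are disjoint subsets of $D^f$. So in this part of $\mathcal E$, some index $i$ satisfies
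\begin{equation}\label{eq:bad}
|C_i|\le U/16,\qquad|S_i^f\setminus C_i|\le U/(16r),\qquad X_i\subseteq S_i^f .
\end{equation}
Fix $i$ and all $X_j$ with $j\ne i$. Then $C_i$ is fixed, and we may assume $|C_i|\le U/16$. The list $X_i$ is still uniform. If~\eqref{eq:bad} holds, then either at least half the entries of $X_i$ lie in $C_i$, or at least half lie in some set $S(f,g)\setminus C_i$ of size at most $U/(16r)$. By~\eqref{eq:half} and a union bound over $g$, this has probability at most
\[
\left(\frac14\right)^{k/2}+r^{k/2}\left(\frac1{4r}\right)^{k/2}=2\cdot2^{-k}.
\]
Summing over $i$, this part of $\mathcal E$ has probability at most $2r\cdot2^{-k}$.

\medskip
Since $k\ge4r$, the two parts give $p^r\le(2r+1)2^{-k}\le2^{2r-k}\le2^{-k/2}$. Hence $p\le2^{-k/(2r)}$.
\end{proof}

\appendix
\section{Small Block Sizes}\label{sec:small}
If $B<\lg^8N$, then $\lg_{\lg N}B<8$, so it suffices to force $\Omega(N/B)$ probes. Insert the keys $1,\dots,U$, where $U=\lfloor N/2\rfloor$, with a uniformly random permutation of $[U]$ as their priorities. Then call ExtractMin $U$ times. Fix the random string as before, and let $\tau$ be the expected number of probes.

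By Markov's inequality, at least $U!/2$ permutations cost at most $2\tau$ probes. They lead to distinct states after the Inserts, because the ExtractMins recover the permutation. Each such state is described by the main memory and by the addresses and contents of at most $2\tau$ cells. Hence
\[
U!/2\le2^{Mw}\big(2^{(B+1)w}+1\big)^{2\tau}\le2^{Mw+6\tau Bw}.
\]
Since $\lg(U!)=\Omega(N\lg N)$, $Mw=o(N)$ and $w=O(\lg N)$, it follows that $\tau=\Omega(N/B)$.

\end{document}
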